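\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak S}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\rhom}{\mathbf R\mathrm{Hom}}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
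\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Descent and curvature]{Semidualizing complexes descend, and curvature takes finitely many values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vf\colon R\to S$ be a local homomorphism of finite flat dimension, with $R$ complete and with trivial residue field extension. We determine which semidualizing $S$-complexes come from $R$. When $\vf$ is Gorenstein they all do, so base change is an isometry $\s(R)\to\s(S)$. We also compute $\s$ of a tensor product when the residue field has trivial Brauer group. Concerning the invariant that defines the metric, we solve a problem of Avramov: over a local ring of embedding codepth $c$, curvature takes at most $c$ nonzero values. Finally, we construct an Artinian local ring with a semidualizing module whose length differs from that of the ring.
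\end{abstract}

\maketitle

\section*{Introduction}

A local ring $R$ can carry several duality theories at once. Each is given by a semidualizing complex in the sense of Christensen~\cite{Ch}, the two classical cases being $R$ itself and a dualizing complex. Frankild and Sather-Wagstaff~\cite{FS} proposed to study the set $\s(R)$ of shift-isomorphism classes of these complexes as a single object. They considered its ordering $\tri$ by reflexivity, gave it a metric built from the curvature of complexes, and examined how both respond to a change of rings. Nasseh and Sather-Wagstaff~\cite{NSfin} later proved that $\s(R)$ is finite.

Producing semidualizing complexes has proved much easier than showing that a list of them is complete. A local homomorphism $\vf\colon R\to S$ of finite flat dimension induces an injection $\s_\vf\colon\s(R)\to\s(S)$ by base change. For complete $R$, this map is onto when $S$ is the quotient of $R$ by a regular sequence~\cite[(4.2)]{FS}; this rests on the lifting theorems of Auslander, Ding, and Solberg~\cite{ADS} and Yoshino~\cite{Yo}. The general descent results known to us are confined to complete intersection maps, Koszul complexes, and completions; see~\cite{CS,NSlift,NST}. Our first result, Theorem~\ref{descent}, identifies the image of $\s_\vf$ with no restriction on the singularities of $\vf$.

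\medskip
\noindent\textbf{Theorem A.}
\textit{Let $R$ be a complete local ring with dualizing complex $D$, and let $\vf\colon R\to S$ be a local homomorphism of finite flat dimension inducing an isomorphism of residue fields. The image of $\s_\vf$ is
\[ \{[K]\in\s(S)\mid [S\lotimes_RD]\tri[K]\}. \]
If $\vf$ is Gorenstein, then $\s_\vf$ is an isomorphism of ordered sets and an isometry. Conversely, if $\s_\vf$ is onto and $S$ has a dualizing complex, then $\vf$ is Gorenstein.}
\medskip

For $R$ a field, this says that a Gorenstein ring has only one semidualizing complex, so Theorem A is the relative form of that fact. The method of~\cite{ADS,Yo} does not apply, because vanishing of self-extensions no longer guarantees a lifting: the canonical module of a non-Gorenstein quotient of a regular ring does not lift. Theorem~\ref{lifting} supplies the missing condition.

Tensor products are a second source of semidualizing complexes. Altmann~\cite{Al} showed that different pairs of factors give different products. That there are no other semidualizing modules has been verified for certain normal domains by means of divisor class groups~\cite{SSS}. Theorem~\ref{product} needs no such structure.

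\medskip
\noindent\textbf{Theorem B.}
\textit{Let $Q$ be a complete regular local ring whose residue field has trivial Brauer group, for instance, is algebraically closed or finite. If $S_1,S_2$ are nonzero quotients of $Q$ with $\Tor^Q_{>0}(S_1,S_2)=0$, then $([C_1],[C_2])\mapsto[C_1\lotimes_QC_2]$ is a bijection
\[ \s(S_1)\times\s(S_2)\longrightarrow\s(S_1\otimes_QS_2). \]}

This covers completed tensor products over such a field.

Distances in $\s(R)$ are assembled from curvatures, that is, from exponential growth rates of Betti numbers. In this connection,~\cite[(2.10)]{FS} recalls Avramov's problem~\cite[(4.3.8)]{Av} of whether curvature takes only finitely many values over a fixed ring. The answer is yes when all Poincar\'e series are rational with a common denominator, but they need not be rational. Kimura~\cite{Ki} recently settled a neighboring problem of Avramov on ratios of consecutive Betti numbers. Theorem~\ref{curvature} settles this one, with an explicit bound.

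\medskip
\noindent\textbf{Theorem C.}
\textit{Over any local ring $R$, the curvatures of the homologically finite $R$-complexes take at most $\edim(R)-\depth(R)$ nonzero values.}
\medskip

Theorems A, B, and C are proved in Sections~\ref{sec2}, \ref{sec3}, and~\ref{sec4}, respectively. Section~\ref{sec5} contains examples. The last of these shows that a semidualizing module over an Artinian local ring need not have the same length as the ring, which answers a question from~\cite{BS,CoS}.

\section{Complexes}\label{sec1}

Here we fix notation, record two forms of Nakayama's lemma, and recall what we need from~\cite{FS}.

\medskip
\noindent\emph{In what follows, $(R,\m,k)$ and $(S,\n,l)$ denote commutative Noetherian local rings.}

\begin{para}\label{notation}
Complexes are indexed homologically, $\D(R)$ is the unbounded derived category, and $\inf(X)=\inf\{i\mid\HH_i(X)\neq0\}$. A complex $X$ is \emph{degreewise finite} if each $\HH_i(X)$ is finitely generated, and \emph{homologically finite} if $\HH(X)$ is. Boundedness of an object of $\D(R)$ refers to its homology. We write $\thick(X)$ for the smallest triangulated subcategory that contains $X$ and is closed under direct summands. The objects on which a natural transformation of exact functors is invertible form a thick subcategory; we use this repeatedly.

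The letter $E$ denotes the Koszul complex on a minimal generating set of $\m$. Its homology is killed by $\m$ and lies in degrees $0,\dots,\edim(R)-\depth(R)$. In particular, $E\in\thick(k)$.

A \emph{finite DG $R$-algebra} will mean a nonnegatively graded, graded-commutative DG $R$-algebra $A$ that is finitely generated as an $R$-module, with $R\to A_0$ surjective and $\HH_0(A)\neq0$. A DG $A$-module with homology of finite length lies in the subcategory $\thick(k)$ of $\D(A)$. If $R\to S$ is surjective and $\pd_R(S)<\infty$, then there is a quasi-isomorphism $A\to S$ from a finite DG $R$-algebra that is free over $R$ and has $A_0=R$; see~\cite[(2.2.8)]{Av}. It identifies $\D(S)$ with $\D(A)$.
\end{para}

The next lemma makes no boundedness assumption. For rings it is due to Foxby and Iyengar~\cite{FI}.

\begin{lem}\label{nak}
If $A$ is a finite DG $R$-algebra and $X$ is a degreewise finite DG $A$-module, then $\inf(k\lotimes_AX)=\inf(X)$. In particular, $k\lotimes_AX\simeq0$ implies $X\simeq0$.
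\end{lem}

\begin{proof}
This is standard when $X$ is bounded below, so it suffices to show that $X$ is bounded below whenever $k\lotimes_AX$ is. Since $E\otimes_RA\in\thick(k)$, the complex $E\otimes_RX$ lies in $\thick(k\lotimes_AX)$ and is then bounded below. Nakayama's lemma, applied to one generator of $\m$ at a time, shows that $\HH_i(X)\neq0$ implies $\HH_i(E\otimes_RX)\neq0$.
\end{proof}

\begin{lem}\label{complete}
Assume that $R$ is complete, and let $B$ be the homotopy limit of a tower of homologically finite $R$-complexes. If $k\lotimes_RB$ is degreewise finite and bounded below, then so is $B$.
\end{lem}

\begin{proof}
We use these properties of derived $\m$-completeness~\cite[Tag 091N]{St}. It holds for finitely generated modules. It passes to cones, homotopy limits, homology modules, and cokernels. A derived complete module $M$ with $M=\m M$ is zero.

Let $x_1,\dots,x_e$ be the sequence defining $E$, and let $B^j$ be the Koszul complex on $x_1,\dots,x_j$ with coefficients in $B$. Then $B^e\in\thick(k\lotimes_RB)$ is degreewise finite and bounded below. The module $M=\HH_i(B^{j-1})$ is derived complete, and $M/x_jM$ embeds in $\HH_i(B^j)$. By the properties above, a map $R^n\to M$ is onto as soon as it is onto modulo $x_j$. So $M$ is finitely generated, respectively zero, if $\HH_i(B^j)$ is. Descending induction on $j$ finishes the proof.
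\end{proof}

\begin{para}\label{sdc}
A homologically finite complex $C$ is \emph{semidualizing} if the homothety $R\to\rhom_R(C,C)$ is invertible, and \emph{dualizing} if it also has finite injective dimension. Semidualizing DG modules over a finite DG algebra $A$, and the set $\s(A)$, are defined in the same way.

For semidualizing $C$ and $K$, one writes $[C]\tri[K]$ when $L=\rhom_R(K,C)$ is bounded and the biduality map $K\to\rhom_R(L,C)$ is invertible. In that case $L$ is semidualizing and
\[ K\lotimes_RL\simeq C. \]
A dualizing complex $D$ satisfies $[D]\tri[K]$ for every $K$. See~\cite[(1.7)--(1.9)]{FS}.
\end{para}

\begin{para}\label{bc}
Let $\vf\colon R\to S$ be a local homomorphism of finite flat dimension. A homologically finite $R$-complex $B$ is semidualizing if and only if $S\lotimes_RB$ is~\cite[(4.5)]{FSref}. The resulting map $\s_\vf$ is injective, it preserves and reflects $\tri$, and it is an isometry when it is onto~\cite[(4.1),(4.2)]{FS}.

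Write $P$ and $I$ for Poincar\'e and Bass series. One has $I_S^S=I_R^RI_\vf$ for a Laurent series $I_\vf$ with nonnegative coefficients, and $\vf$ is \emph{Gorenstein} (at $\n$) when $I_\vf$ is a Laurent polynomial. For semidualizing $B$, the identities $P^R_BI_R^B=I_R^R$ and $P^S_{S\lotimes_RB}=P^R_B$ give $I_S^{S\lotimes_RB}=I_R^BI_\vf$; see~\cite[(1.1),(1.6)]{FS}. Hence $S\lotimes_RB$ is dualizing if and only if $B$ is dualizing and $\vf$ is Gorenstein.
\end{para}

\section{Lifting and descent}\label{sec2}

\noindent\emph{In~\ref{setup}--\ref{lifting}, the map $R\to S$ is surjective and $\pd_R(S)$ is finite.}

\begin{para}\label{setup}
Let $\T$ be the thick subcategory of $\D(S)$ generated by the complexes $S\lotimes_RN$, where $N$ ranges over all of $\D(R)$. For an $S$-complex $Y$, complete the counit $\pi_Y$ of base change to an exact triangle
\[ \shift\Omega Y\longrightarrow S\lotimes_RY\xrightarrow{\ \pi_Y\ }Y\longrightarrow \]
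in which $S$ acts on the middle term through the left factor. If $Y$ is homologically finite, then so is $\Omega Y$. Given $K$, let $K^\perp$ be the class of homologically finite $S$-complexes $Y$ with $\Ext^{>0}_S(K,Y)=0$.
\end{para}

Splittings of $\pi_K$, and their relation to the diagonal ideal $J$ used below, have been studied by Nasseh, Ono, and Yoshino~\cite{NOY1,NOY2} under the name of na\"ive liftings. The following lemma obtains the vanishing that we need from a condition on the closed fibre.

\begin{lem}\label{key}
Let $K$ be a homologically finite $S$-complex with $K\lotimes_Rk\in\T$. If $Y$ is in $K^\perp$, then so is $\Omega Y$.
\end{lem}

\begin{proof}
Replace $S$ by a DG algebra resolution $A$ as in~\ref{notation}, and take $K$ semifree over $A$. Then $A^e=A\otimes_RA$ is a finite DG $R$-algebra. The kernel $J$ of the multiplication map $A^e\to A$ is concentrated in positive degrees, because $A_0=R$.

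For a semifree DG $A$-module $X$, set
\[ \cH(X)=\Hom_A(X,A\otimes_RY). \]
This is a DG $A^e$-module, with the second copy of $A$ acting on $Y$. The map $\Hom_A(X,\pi_Y)\colon\cH(X)\to\Hom_A(X,Y)$ is $A^e$-linear when $A^e$ acts on the target through $A$. It therefore factors through a morphism
\[ \beta_X\colon A\lotimes_{A^e}\cH(X)\longrightarrow\Hom_A(X,Y), \]
and $\beta$ is a natural transformation of exact functors on $\D(A)$.

Suppose that $X=A\otimes_RN$ with $N$ semifree over $R$. As $A$ is a bounded complex of finite free $R$-modules, there are $A^e$-linear isomorphisms
\[ \cH(X)\cong\Hom_R(N,A\otimes_RY)\cong A\otimes_R\Hom_R(N,Y)\simeq A^e\lotimes_A\Hom_A(X,Y). \]
Under these, $\beta_X$ becomes the identity. Thus $\beta_X$ is invertible for every $X\in\T$.

Let $Z$ be the cone of $\beta_K$. Since $E\in\thick(k)$, the hypothesis gives $K\otimes_RE\in\T$. The cone of $\beta_{K\otimes_RE}$ is $\Hom_R(E,Z)$, so this complex is acyclic. Applying $k\lotimes_A-$ to it yields a nonempty direct sum of shifts of $k\lotimes_AZ$. Hence $k\lotimes_AZ\simeq0$, that is,
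\[ k\lotimes_{A^e}\cH(K)\simeq k\lotimes_A\Hom_A(K,Y). \]
The right-hand side has no homology in negative degrees, as $Y\in K^\perp$. Also, $\cH(K)$ is degreewise finite, because $K$ and $A\otimes_RY$ are homologically finite. Lemma~\ref{nak}, applied over $A^e$, gives $\inf(\cH(K))\geq0$. It follows that $Z$ is degreewise finite, and Lemma~\ref{nak} now gives $Z\simeq0$.

Since $\beta_K$ is invertible, the fibre of $\Hom_A(K,\pi_Y)$ is
\[ \rhom_S(K,\shift\Omega Y)\simeq J\lotimes_{A^e}\cH(K). \]
This complex has infimum at least $1$, which is the assertion.
\end{proof}

\begin{thm}\label{lifting}
Assume that $R$ is complete. For a homologically finite $S$-complex $K$ with $\Ext_S^{>0}(K,K)=0$, the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $K\simeq S\lotimes_RB$ for a homologically finite $R$-complex $B$.
\item $K\lotimes_SL\simeq S\lotimes_RC$ for a homologically finite $S$-complex $L\not\simeq0$ and a homologically finite $R$-complex $C$.
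\item $K\lotimes_Rk\in\T$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\implies$(ii). Take $L=S$.

(ii)$\implies$(iii). Shift $L$ and $C$ so that $\inf(L)=0$. A minimal generator of $\HH_0(L)$ gives a morphism $S\to L$ that is injective on homology after applying $k\lotimes_S-$. By the K\"unneth formula over $k$, the same holds for the induced morphism
\[ g\colon K\longrightarrow K\lotimes_SL\simeq S\lotimes_RC. \]
Set $V=\HH(k\lotimes_RC)$, let $W\subseteq V$ be the image of $\HH(k\lotimes_Sg)$, and choose a graded projection $V\to W$. With $A$ as in~\ref{notation}, set $\ol A=A\otimes_Rk$. Base change of $g$ gives the first of two morphisms in $\D(\ol A)$:
\[ K\lotimes_Rk\longrightarrow\ol A\otimes_kV\longrightarrow\ol A\otimes_kW. \]
Their composite becomes invertible under $k\lotimes_{\ol A}-$, so it is invertible by Lemma~\ref{nak}. Its target is $S\lotimes_RW$, which lies in $\T$.

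(iii)$\implies$(i). We use a variant of the Adams tower. We construct homologically finite $R$-complexes $X_n$ for $n\geq0$, morphisms $u_n\colon X_{n+1}\to X_n$ in $\D(R)$, and morphisms
\[ K\xrightarrow{\ \iota_n\ }S\lotimes_RX_n\xrightarrow{\ r_n\ }K \]
in $\D(S)$, such that
\begin{enumerate}[\quad(a)]
\item $r_n\iota_n=1$, and the cone $Y_n$ of $\iota_n$ is in $K^\perp$;
\item $S\lotimes_Ru_n=\iota_nr_{n+1}$.
\end{enumerate}
Let $X_0$ be $K$, viewed over $R$, and set $r_0=\pi_K$. Since $K\in K^\perp$, Lemma~\ref{key} gives $\Ext^2_S(K,\Omega K)=0$. So $r_0$ has a section $\iota_0$, and $Y_0\simeq\shift\Omega K$ is in $K^\perp$.

Given the data in stage $n$, let $q\colon S\lotimes_RX_n\to Y_n$ be the map to the cone. Let $f\colon X_n\to Y_n$ be its adjoint in $\D(R)$, so that $q=\pi_{Y_n}\circ(S\lotimes_Rf)$, and choose an exact triangle
\[ X_{n+1}\xrightarrow{\ u_n\ }X_n\xrightarrow{\ f\ }Y_n\longrightarrow. \]
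The octahedral axiom, applied to this factorization of $q$, gives an exact triangle
\[ S\lotimes_RX_{n+1}\xrightarrow{\ r_{n+1}\ }K\longrightarrow\shift\Omega Y_n\longrightarrow \]
for which (b) holds. By Lemma~\ref{key} one has $\Omega Y_n\in K^\perp$, so the second arrow is zero. Hence $r_{n+1}$ has a section $\iota_{n+1}$, and $Y_{n+1}\simeq\Omega Y_n$. This completes the construction.

Let $B$ be the homotopy limit of the $X_n$. The functor $S\lotimes_R-$ commutes with products because $S$ is perfect over $R$, so $S\lotimes_RB$ is the homotopy limit of the complexes $S\lotimes_RX_n$. By (a) and (b), the tower $\HH_i(S\lotimes_RX_n)$ is the direct sum of the constant tower $\HH_i(K)$ and a tower with zero transition maps. The Milnor exact sequence shows that the composite
\[ S\lotimes_RB\longrightarrow S\lotimes_RX_0\xrightarrow{\ r_0\ }K \]
is an isomorphism.

Finally, $k\lotimes_RB\simeq k\lotimes_SK$, so $B$ is degreewise finite and bounded below by Lemma~\ref{complete}. The amplitude inequality~\cite[(3.1)]{FI} says that tensoring such a complex with a nonzero perfect complex cannot decrease its amplitude. Thus $B$ is bounded.
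\end{proof}

We can now prove Theorem A.

\begin{thm}\label{descent}
Let $R$ be complete with dualizing complex $D$, and let $\vf\colon R\to S$ be a local homomorphism of finite flat dimension inducing an isomorphism $k\cong l$.
\begin{enumerate}[\quad\rm(a)]
\item A class $[K]\in\s(S)$ is in the image of $\s_\vf$ if and only if $[S\lotimes_RD]\tri[K]$.
\item If $\vf$ is Gorenstein, then $\s_\vf$ is an order isomorphism and an isometry.
\item If $\s_\vf$ is onto and $S$ has a dualizing complex, then $\vf$ is Gorenstein.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The condition is necessary because $\s_\vf$ preserves $\tri$. Assume that it holds. By~\ref{sdc}, one has $K\lotimes_SL\simeq S\lotimes_RD$ with $L$ semidualizing.

Sending variables to generators of $\n$ gives a surjection $R'=R[\![t_1,\dots,t_e]\!]\to\widehat S$. The complex $k\lotimes_{R'}\widehat S$ is the Koszul complex on $t_1,\dots,t_e$ with coefficients in the bounded complex $k\lotimes_R\widehat S$, so $\pd_{R'}(\widehat S)$ is finite. Theorem~\ref{lifting} and~\ref{bc} provide a semidualizing $R'$-complex $B'$ with $\widehat S\otimes_SK\simeq\widehat S\lotimes_{R'}B'$.

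Both maps in $R\to R'\to R$ have finite flat dimension. They induce injections $\s(R)\to\s(R')\to\s(R)$ whose composite is the identity, so both are bijections. Hence $[B']=[R'\otimes_RB]$ for some $[B]\in\s(R)$. Now $[K]$ and $[S\lotimes_RB]$ have the same image under the injection $\s(S)\to\s(\widehat S)$, so they are equal.

(b) Here $S\lotimes_RD$ is dualizing by~\ref{bc}. Thus $\s_\vf$ is onto by (a), and~\ref{bc} gives the remaining claims.

(c) Some $S\lotimes_RB$ is dualizing, so $\vf$ is Gorenstein by~\ref{bc}.
\end{proof}

\section{Tensor products}\label{sec3}

\noindent\emph{In this section $k$ has trivial Brauer group. In~\ref{setup3}--\ref{dgproduct}, let $A_1,A_2$ be finite DG $k$-algebras, and let $K$ be a semidualizing DG module over $A=A_1\otimes_kA_2$.}

\medskip
We recover the second tensor factor of $K$ from its endomorphisms over $A_1$.

\begin{para}\label{setup3}
Take $K$ semifree over $A$, hence over $A_1$. Write $(-)^\vee=\Hom_k(-,k)$, and set $D_i=A_i^\vee$ and $L=K^\vee\cong\Hom_{A_1}(K,D_1)$. The dual of the homothety is an isomorphism
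\begin{equation}\label{eq1}\tag{$*$}
L\lotimes_AK\simeq D_1\otimes_kD_2.
\end{equation}
The DG algebra $\cE=\Hom_{A_1}(K,K)$ receives a map from $A_2$. It acts on $K$ from the left and on $L$ from the right, and the evaluation $L\otimes_{A_1}K\to D_1$ is $\cE$-balanced.

For a DG $A_1$-module $Z$ set $\ol Z=k\lotimes_{A_1}Z$. We compute this with a DG algebra resolution of $k$ over $A_1$, so that the structures just listed are inherited. Set
\[ \Lambda=\HH(\ol\cE),\qquad V=\HH(\ol K),\qquad V'=\HH(\ol L),\qquad I=\HH(\ol{D_1}). \]
Then $\Lambda$ is a graded algebra, $V$ is a left and $V'$ a right $\Lambda$-module, and there is a $\Lambda$-balanced pairing $\langle\ ,\ \rangle\colon V'\otimes_kV\to I$. The spaces $V$, $V'$, and $I$ are nonzero, degreewise finite, and bounded below.
\end{para}

\begin{lem}\label{matrix}
The map $\Theta\colon V'\otimes_kV\to\Hom_k(\Lambda,I)$ given, up to the Koszul sign, by $\Theta(v'\otimes v)(\lambda)=\langle v',\lambda v\rangle$ is bijective. Moreover, $\Lambda\cong\End_k(U)$ for a nonzero finite dimensional graded vector space $U$.
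\end{lem}

\begin{proof}
The complex $X=L\lotimes_{A_1}K$ is a DG module over $A_1\otimes_kA_2\otimes_kA_2$. By~\eqref{eq1},
\[ X\lotimes_{A_2\otimes_kA_2}k\simeq(L\lotimes_AK)\lotimes_{A_2}k\simeq D_1\otimes_kG, \]
where $G=\HH(D_2\lotimes_{A_2}k)$ is degreewise finite and bounded below. As $A_2\otimes_kA_2$ is in $\thick(k)$, it follows that $X\in\thick(D_1\otimes_kG)$ in $\D(A_1)$. Consequently $\cE\simeq X^\vee$ lies in $\thick(A_1\otimes_kG^\vee)$.

Consider the natural morphism
\[ \ol{\rhom_{A_1}(Z,D_1)}\longrightarrow\Hom_k(\ol Z,\ol{D_1}). \]
For $Z=A_1\otimes_kG^\vee$ it induces the map $I\otimes_kG\to\Hom_k(G^\vee,I)$, which is bijective because $I$ and $G$ are degreewise finite and bounded below. So the morphism is invertible for $Z=\cE$ as well. Since $X$ is degreewise finite, evaluation identifies $X$ with $\cE^\vee\simeq\rhom_{A_1}(\cE,D_1)$. Taking homology gives the bijectivity of $\Theta$. In particular, $\Lambda\neq0$.

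Choose a nonzero homogeneous functional $\tau\colon I\to k$. Composing $\Theta$ with $\tau$ gives a surjection $V'\otimes_kV\to\Lambda^\vee$, which sends $v'\otimes v$ to
\[ \lambda\longmapsto\pm\tau\langle v',\lambda v\rangle=\pm\tau\langle v'\lambda,v\rangle. \]
As $V$ is bounded below, the first expression vanishes when $v'$ has large degree. Likewise, the second vanishes when $v$ has large degree. Therefore $\Lambda$ is finite dimensional.

Let $\mathfrak a$ be a proper homogeneous two-sided ideal of $\Lambda$, and let $V_{\mathfrak a}\subseteq V$ and $V'_{\mathfrak a}\subseteq V'$ be the subspaces that it annihilates. Under $\Theta$, the actions of $\Lambda$ on $V$ and on $V'$ correspond, up to sign, to right and left multiplication of the argument $\lambda$. Hence
\[ V'\otimes_kV_{\mathfrak a}=\Theta^{-1}\bigl(\Hom_k(\Lambda/\mathfrak a,I)\bigr)=V'_{\mathfrak a}\otimes_kV. \]
This space is nonzero, so the equality of the outer terms forces $V_{\mathfrak a}=V$. The middle term is then all of $V'\otimes_kV$, so $\mathfrak a=0$.

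By the graded Wedderburn theorem, $\Lambda\cong\End_\Delta(U)$ for a graded division algebra $\Delta$ and a graded $\Delta$-space $U$. Being finite dimensional, $\Delta$ is concentrated in degree $0$. If $z$ is central in $\Delta$, then $z\otimes1=1\otimes z$ on $V'\otimes_kV$, so $z\in k$. The Brauer group of $k$ is trivial, so $\Delta=k$.
\end{proof}

\begin{lem}\label{factor}
There is a semidualizing DG $A_2$-module $C_2$ such that $\ol K\simeq W\otimes_kC_2$ in $\D(A_2)$ for a degreewise finite graded vector space $W$.
\end{lem}

\begin{proof}
Every graded $\Lambda$-module is projective by Lemma~\ref{matrix}. Hence homology is an equivalence from $\D(\ol\cE)$ to graded $\Lambda$-modules, and similarly for right modules. Let $C_2$ be the DG $\ol\cE$-module with homology $U$. Writing $V\cong W\otimes_kU$ and $V'\cong W'\otimes_kU^\vee$, we obtain
\[ \ol K\simeq W\otimes_kC_2\qquad\text{and}\qquad\ol L\simeq W'\otimes_kC_2^\vee \]
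over $\ol\cE$, and thus over $A_2$. Now~\eqref{eq1} gives
\begin{equation}\label{eq2}\tag{$**$}
W'\otimes_kW\otimes_k(C_2^\vee\lotimes_{A_2}C_2)\simeq\ol L\lotimes_{A_2}\ol K\simeq I\otimes_kD_2.
\end{equation}
We compare Hilbert series in the domain $\mathbb Z(\!(t)\!)$. The bijection $\Theta$ shows that $W'\otimes_kW$ and $I$ have the same series. By~\eqref{eq2}, so do $\HH(C_2^\vee\lotimes_{A_2}C_2)$ and $\HH(D_2)$. Dualizing, we see that the source and target of the homothety
\[ \HH(A_2)\longrightarrow\HH(\rhom_{A_2}(C_2,C_2)) \]
have the same finite dimension. A class in its kernel acts as zero on the left side of~\eqref{eq2}, hence on the faithful module $\HH(D_2)=\HH(A_2)^\vee$. So the homothety is injective, and therefore bijective.
\end{proof}

\begin{prop}\label{dgproduct}
One has $K\simeq C_1\otimes_kC_2$ with each $C_i$ semidualizing over $A_i$.
\end{prop}

\begin{proof}
Take $C_2$ and $W$ from Lemma~\ref{factor}, and view $W\otimes_kC_2$ as a DG $A$-module through $A\to A_2$. Let $\T$ now denote the thick subcategory of $\D(A)$ generated by the modules $N\otimes_kA_2$ with $N\in\D(A_1)$.

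Because $W$ is degreewise finite and $C_2$ is bounded, $W\otimes_kC_2$ is the product, as well as the sum, of a family of shifts of $C_2$. Hence $\rhom_{A_2}(C_2,W\otimes_kC_2)\simeq W\otimes_kA_2$. So for $Y=W\otimes_kC_2$, the module $\rhom_{A_2}(C_2,Y)$ is in $\T$ and the evaluation map
\[ C_2\lotimes_{A_2}\rhom_{A_2}(C_2,Y)\longrightarrow Y \]
is invertible. Both properties pass to $\thick(W\otimes_kC_2)=\thick(\ol K)$, and this subcategory contains $K$ because $A_1\in\thick(k)$. Thus $K'=\rhom_{A_2}(C_2,K)$ satisfies
\[ K'\in\T,\qquad C_2\lotimes_{A_2}K'\simeq K,\qquad\rhom_A(K',K')\simeq\rhom_A(K,K)\simeq A. \]

For $X,Y\in\D(A)$ there is a natural morphism
\[ k\lotimes_{A_2}\rhom_A(X,Y)\longrightarrow\rhom_{A_1}(k\lotimes_{A_2}X,\,k\lotimes_{A_2}Y). \]
It is invertible for $X=N\otimes_kA_2$ and $Y=N'\otimes_kA_2$, since then $\rhom_A(X,Y)\simeq\rhom_{A_1}(N,N')\otimes_kA_2$. It is therefore invertible for all $X,Y\in\T$.

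Set $C_1=k\lotimes_{A_2}K'$ and $Z=\rhom_A(C_1\otimes_kA_2,K')$. Apply the previous paragraph with $Y=K'$, first for $X=C_1\otimes_kA_2$ and then for $X=K'$, to get
\[ k\lotimes_{A_2}Z\simeq\rhom_{A_1}(C_1,C_1)\simeq k\lotimes_{A_2}A\simeq A_1. \]
The last two isomorphisms identify the identity of $C_1$ with $1\in A_1$.

The fibre of $Z\to k\lotimes_{A_2}Z$ is $(A_2)_{\geq1}\lotimes_{A_2}Z$. It is a finite iterated extension of positive shifts of $k\lotimes_{A_2}Z$, so it has no homology in negative degrees. Hence the identity of $C_1$ lifts to $\HH_0(Z)$. This gives $f\colon C_1\otimes_kA_2\to K'$ with $k\lotimes_{A_2}f$ invertible, and $f$ is invertible because $A_2\in\thick(k)$. It follows that $K\simeq C_1\otimes_kC_2$. In particular $\HH(C_1)$ is finite dimensional, so $C_1$ is semidualizing.
\end{proof}

Passing from DG algebras back to rings gives Theorem B.

\begin{thm}\label{product}
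Let $Q$ be a complete regular local ring with residue field $k$, and let $S_1,S_2$ be nonzero quotients of $Q$ with $\Tor^Q_{>0}(S_1,S_2)=0$. Then the assignment $([C_1],[C_2])\mapsto[C_1\lotimes_QC_2]$ is a bijection $\s(S_1)\times\s(S_2)\to\s(S_1\otimes_QS_2)$.
\end{thm}

\begin{proof}
Choose DG algebra resolutions $P_i$ of $S_i$ over $Q$ as in~\ref{notation}, and set $A_i=k\otimes_QP_i$. Then $A_i$ is quasi-isomorphic, as a DG algebra, to the Koszul complex over $S_i$ on a regular system of parameters of $Q$. By Lemma~\ref{nak}, applied to the cone of the homothety, a homologically finite $S_i$-complex $C$ is semidualizing if and only if $k\lotimes_QC$ is semidualizing over $A_i$. Nasseh and Sather-Wagstaff~\cite{NSlift} proved that base change from a complete local ring to a Koszul complex over it is bijective on shift-isomorphism classes of semidualizing objects. So $k\lotimes_Q-$ induces a bijection $\s(S_i)\to\s(A_i)$.

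Since $P_1\otimes_QP_2$ resolves $S_1\otimes_QS_2$, the same statements hold for this ring and $A_1\otimes_kA_2$. The assignment in the theorem thus corresponds to the map
\[ \s(A_1)\times\s(A_2)\longrightarrow\s(A_1\otimes_kA_2) \]
given by tensoring over $k$. This map is well defined and injective by~\cite{Al}, and it is onto by Proposition~\ref{dgproduct}.
\end{proof}

\section{The values of curvature}\label{sec4}

\noindent\emph{In this section $R$ is arbitrary, and $c=\edim(R)-\depth(R)$.}

\medskip
The curvature of a homologically finite complex $X$ is $\curv_R(X)=\limsup\sqrt[i]{b_i}$, where $b_i$ is the $i$th Betti number of $X$. It is finite and unchanged by shifts~\cite[(1.2),(1.4)]{FS}.

Gerko~\cite{Ge} bounded the size of a strongly Tor-independent family of nonfree modules by multiplying their syzygies, and Altmann and Sather-Wagstaff~\cite{AS} obtained a bound in terms of $c$. We apply their idea without any vanishing of Tor. When the curvatures are distinct, the relevant homology is small enough to be ignored. The first lemma is a familiar form of tensor nilpotence.

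\begin{lem}\label{nilp}
If $\delta_1,\dots,\delta_{c+1}$ are morphisms in $\D(R)$ with $\delta_j\lotimes_Rk=0$ for each $j$, then $\delta_1\lotimes_R\cdots\lotimes_R\delta_{c+1}\lotimes_RE=0$.
\end{lem}

\begin{proof}
Let $Y'\to Y\to Y''\to$ be an exact triangle, and let $f,g$ be morphisms with $f\lotimes_RY'=0$ and $g\lotimes_RY''=0$. If $T$ is the target of $g$, then $g\lotimes_RY$ factors through $T\lotimes_RY'$, and so $f\lotimes_Rg\lotimes_RY=0$. Apply this to the truncation filtration of $E$, whose $c+1$ layers are shifts of $k$-vector spaces.
\end{proof}

\begin{lem}\label{position}
Let $(b_i)_{i\geq0}$ be nonnegative numbers with $0<p<\limsup\sqrt[i]{b_i}<q$. For each $N>0$ there is an index $m$ such that $b_m>Np^m$ and
\[ b_i\leq b_mp^{i-m}\quad\text{for }i\leq m,\qquad\qquad b_i\leq b_mq^{i-m}\quad\text{for }i\geq m. \]
\end{lem}

\begin{proof}
The sequence $b_ip^{-i}$ is unbounded; let $m_0$ be the first index where it exceeds $N$. The sequence $b_iq^{-i}$ tends to $0$; let $m\geq m_0$ maximize it over $i\geq m_0$. Then $b_i\leq b_mq^{i-m}$ for all $i\geq m_0$, and this implies $b_i\leq b_mp^{i-m}$ for $m_0\leq i\leq m$. Taking $i=m_0$ gives $b_mp^{-m}>N$. For $i<m_0$ one has $b_ip^{-i}\leq N<b_mp^{-m}$.
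\end{proof}

What follows is Theorem C.

\begin{thm}\label{curvature}
The function $\curv_R$ takes at most $c$ nonzero values on homologically finite $R$-complexes.
\end{thm}

\begin{proof}
Set $n=c+1$, and suppose that there are complexes of curvatures $\alpha_1>\dots>\alpha_n>0$. Let $F^1,\dots,F^n$ be their minimal free resolutions, shifted to lie in nonnegative degrees. Choose real numbers with
\[ q_1>\alpha_1>p_1>q_2>\alpha_2>p_2>\dots>q_n>\alpha_n>p_n>0. \]
Fix $N>0$. Let $m_j$ be the index that Lemma~\ref{position} provides for the ranks of $F^j$ and the numbers $p_j,q_j,N$. Set
\[ a_j=\rank(F^j_{m_j}),\qquad a=a_1\cdots a_n,\qquad m=m_1+\dots+m_n. \]
Below, $\kappa$ and $\kappa'$ are constants independent of $N$, and tensor products are over $R$.

Hard truncation gives exact triangles
\[ F^j\longrightarrow F^j_{\geq m_j}\xrightarrow{\ \delta_j\ }\shift F^j_{<m_j}\longrightarrow. \]
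The map $\delta_j$ is given by a differential of $F^j$, so $\delta_j\otimes k=0$. For $0\leq j\leq n$ set
\[ U^j=\Bigl(\bigotimes_{h\leq j}\shift F^h_{<m_h}\Bigr)\otimes\Bigl(\bigotimes_{h>j}F^h_{\geq m_h}\Bigr)\otimes E. \]
For $1\leq j\leq n$, the map $\delta_j$ induces an exact triangle
\[ G^j\otimes F^j\otimes E\longrightarrow U^{j-1}\longrightarrow U^j\longrightarrow,
\quad\text{where}\quad
G^j=\Bigl(\bigotimes_{h<j}\shift F^h_{<m_h}\Bigr)\otimes\Bigl(\bigotimes_{h>j}F^h_{\geq m_h}\Bigr). \]
The composite $U^0\to U^n$ is zero by Lemma~\ref{nilp}. The complex $U^0$ begins in degree $m$, and minimality gives $\HH_m(U^0)\cong k^a$. The length of the kernel of a composite is at most the sum of the lengths of the kernels of its factors, so
\begin{equation}\label{eq3}\tag{$\dagger$}
a\leq\sum_{j=1}^n\len\HH_m(G^j\otimes F^j\otimes E).
\end{equation}

We estimate the $j$th term. By the choice of the $m_h$,
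\begin{align*}
\sum_{i<m_h}\rank(F^h_i)\,p_j^{-i}&\leq a_hp_j^{-m_h}\sum_{s\geq1}(p_j/p_h)^s&&\text{for }h<j,\\
\sum_{i\geq m_h}\rank(F^h_i)\,p_j^{-i}&\leq a_hp_j^{-m_h}\sum_{s\geq0}(q_h/p_j)^s&&\text{for }h>j.
\end{align*}
The geometric series converge, and their sums do not depend on $N$. Multiplying these inequalities gives $\sum_i\rank(G^j_i)\,p_j^{-i}\leq\kappa\,(a/a_j)\,p_j^{m_j-m}$. Since $a_j>Np_j^{m_j}$, for every integer $s$ we obtain
\[ \rank(G^j_{m-s})\leq\kappa\,(a/a_j)\,p_j^{m_j-s}\leq\kappa\,p_j^{-s}\,a/N. \]
The total homology of $F^j\otimes E$ has finite length and does not depend on $N$. Filtering this complex by its soft truncations yields
\[ \len\HH_m(G^j\otimes F^j\otimes E)\leq\sum_s\rank(G^j_{m-s})\len\HH_s(F^j\otimes E)\leq\kappa'a/N. \]
As $a>0$, inequality~\eqref{eq3} now gives $N\leq n\kappa'$. This is absurd, since $N$ was arbitrary.
\end{proof}

The metric of~\cite[(2.8)]{FS} is an infimum of finite sums of curvatures. By Theorem~\ref{curvature} only finitely many such sums lie below any given bound, which proves the following.

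\begin{cor}
There is a set of at most $c$ real numbers such that every distance in $\s(R)$ is a nonnegative integer combination of its elements.\qed
\end{cor}

\section{Examples}\label{sec5}

Theorems A and B turn known lower bounds for $|\s(R)|$ into exact counts.

\begin{ex}
Let $Q$ be as in Theorem B, and let $I_1,\dots,I_n$ be proper ideals such that $Q/(I_1+\dots+I_{j-1})$ and $Q/I_j$ are Tor-independent over $Q$ for each $j$. Assume that each $Q/I_j$ is not Gorenstein, and that it is Golod or has embedding codepth at most $3$. Then $|\s(Q/I_j)|=2$ by~\cite{NScod}. By Theorem~\ref{product}, the ring $R=Q/(I_1+\dots+I_n)$ has $|\s(R)|=2^n$. By Theorem~\ref{descent}, the same count holds for the target of any Gorenstein local homomorphism $R\to S$ with trivial residue field extension.
\end{ex}

Neither the residue field hypothesis nor completeness can simply be deleted from Theorem A.

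\begin{ex}
Set $T=\mathbb C[x,y]/(x,y)^2$ and $S=T\otimes_{\mathbb C}T$. Let $\sigma$ be the conjugate-linear involution of $S$ that exchanges the factors, and let $R$ be its fixed ring. Then $S=\mathbb C\otimes_{\mathbb R}R$, so $R\to S$ is flat with closed fibre $\mathbb C$, and hence is Gorenstein. Twisting by $\sigma$ exchanges the nonisomorphic semidualizing modules $T^\vee\otimes_{\mathbb C}T$ and $T\otimes_{\mathbb C}T^\vee$. Neither can therefore come from $R$.

Next, let $R$ be a local ring without a dualizing complex. The map $R\to\widehat R$ is Gorenstein, but the dualizing complex of $\widehat R$ does not come from $R$, by~\ref{bc}.
\end{ex}

Over an Artinian local ring, the dualizing module has the same length as the ring. Cooper and Sather-Wagstaff~\cite{CoS} proved the corresponding equality of multiplicities for all semidualizing modules over several classes of Cohen--Macaulay rings. The Artinian case is posed as a question in~\cite{BS}. We derive a counterexample from the module of Dutta, Hochster, and McLaughlin, after passing to a cyclic module in the spirit of Smoke~\cite{Sm}.

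\begin{ex}
Let $k$ be any field, and set $Q=k[\![x,y,u,v]\!]/(xy-uv)$. The ideals $\p=(x,u)$ and $\q=(x,v)$ are maximal Cohen--Macaulay modules, and $\Hom_Q(\p,Q)\cong\q$. Write $\chi(M,M')=\sum(-1)^i\len\Tor_i^Q(M,M')$.

By~\cite{DHM} there is a $Q$-module $M$ of finite length and finite projective dimension with $\chi(M,Q/\p)=-1$. Since $\chi(M,Q/(x))=0$, the exact sequence
\[ 0\to Q/\q\to Q/(x)\to Q/\p\to0 \]
gives $\chi(M,Q/\q)=1$.

Choose a parameter ideal $J$ with $JM=0$. The $Q/J$-module $J^n/J^{n+1}$ is free of rank $\binom{n+2}{2}$, so for large $n$ there is a surjection $J^n\to M$. Let $T$ be the quotient of $Q$ by its kernel. There is an exact sequence
\[ 0\to M\to T\to Q/J^n\to0. \]
The module $Q/J^n$ is filtered by copies of $Q/J$, and $\chi(Q/J,-)$ vanishes on modules of dimension less than $3$. So $T$ is an Artinian local ring of finite projective dimension over $Q$, with $\chi(T,Q/\p)=-1$ and $\chi(T,Q/\q)=1$. Finite projective dimension makes $T$ Tor-independent of every maximal Cohen--Macaulay module. With $t=\len(T)$, it follows that
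\[ \len(T\otimes_Q\p)=t+1\qquad\text{and}\qquad\len(T\otimes_Q\q)=t-1. \]

The trivial extension $R=Q\ltimes\p$ is Cohen--Macaulay. Its canonical module $\omega=\Hom_Q(R,Q)$ is isomorphic to $Q\oplus\q$ over $Q$. The Artinian local ring $S=T\otimes_QR\simeq T\lotimes_QR$ has finite projective dimension over $R$. By~\ref{bc}, the module $C=T\otimes_Q\omega\simeq S\lotimes_R\omega$ is semidualizing over $S$, and
\[ \len(C)=2t-1\qquad\text{while}\qquad\len(S)=2t+1. \]
Exchanging $\p$ and $\q$ in the definition of $R$ exchanges these two numbers. Taking tensor powers over $k$ then shows that the ratio of the length of a semidualizing module to that of the ring can be arbitrarily small or arbitrarily large.
\end{ex}

\end{document}
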